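\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf Covariant tubular expansion: closed form inverse\\[1ex]
and optimal error bounds to all orders}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Fermi normal coordinates around a submanifold of a (pseudo-)Riemannian manifold, where Mukhopadhyay \cite{M1} found the formal expansion of the vielbein to all orders. We extend this to the inverse vielbein, inverse metric, spin connection, volume density and Hessian of the squared distance. All five are expressed through one family of non-negative rational numbers, given in closed form. For the vielbein, the metric, their inverses, the volume density and the Hessian, we then prove the best possible bound on the truncation error at every order. In the analytic case we find the best possible radius of convergence. These results hold in any dimension, codimension and signature. We also prove a Riemannian comparison theorem for every Taylor coefficient of the volume density.
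\end{abstract}

\tableofcontents

\section{Motivation and summary}
\label{s:intro}

Normal coordinates reduce local questions about a curved space to algebra on its curvature tensor. Riemann normal coordinates (RNC) do this near a point, and Fermi normal coordinates (FNC) do it near a submanifold of any dimension \cite{FS,gray}. The resulting covariant series in the transverse coordinates is called the {\it tubular expansion}.

This series is used for atoms near a worldline \cite{parker}, for quantum particles confined to a submanifold \cite{dacosta}, for particles or strings around their centre of mass \cite{M2}, and for volumes of tubes \cite{gray}. These problems need more than the metric. A Hamiltonian contains the inverse metric and the volume density, and a Dirac operator contains the inverse vielbein and the spin connection. Moreover, the series is truncated in practice, so one needs to know the error.

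The vielbein was found to all orders by M\"uller, Schubert and van de Ven \cite{MSV} in RNC, and by Mukhopadhyay \cite{M1} around an arbitrary submanifold. The latter result was applied to loop space in \cite{M2} and written in terms of arbitrary ambient coordinates in \cite{M3}. Graham and Kuo \cite{GK} showed that the Taylor coefficients of the metric, tangential ones included, are universal polynomials in covariant data, and computed their linear parts. For the inverse quantities in RNC there are alternating multiple sums obtained by formal inversion \cite{avramidi}, and recursions \cite{OW}. All these works treat formal series.

Less is known about the error. Comparison geometry \cite{warner,HK,EH} gives sharp inequalities, but these use no derivatives of the curvature and do not control higher truncations. The estimates of bounded geometry \cite{GS} cover all orders, with unspecified constants. Nesterov \cite{nesterov} estimated the radius of convergence by orders of magnitude. Hoegl, Hofmann and Koegler \cite{HHK} stressed that the range of validity had not been settled, and assessed it by comparing the first omitted terms with the retained ones.

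Here we prove three results.
\begin{enumerate}
\item The inverse vielbein, inverse metric, spin connection, logarithm of the volume density and Hessian of the squared distance have the closed form expansions (\ref{res-E})--(\ref{res-omega}). In each expansion the sign of a term depends only on its number of factors.
\item For a smooth metric, the error of truncation at any order is bounded by the corresponding error for a scalar equation $u''=\pm ku$; see (\ref{bound}). Every one of these bounds is attained. For an analytic metric they give the optimal radius of convergence.
\item In Riemannian signature, every Taylor coefficient and every remainder of the volume density obeys a comparison theorem between two geometries, neither of which need have any symmetry; see (\ref{mono}).
\end{enumerate}
To our knowledge the second and third results are new, beyond the lowest orders, even in RNC.

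The main step is to replace the initial value problem of \cite{M1} by a boundary value problem, with the second fundamental form treated as a point mass of curvature. The Green function of this problem is positive pointwise, which controls the inverse quantities. It is also positive as an operator, which controls the volume density. The tools are classical: Cauchy's majorants, the tree solution of a quadratic recursion, positivity of mixed discriminants \cite{bapat}, and the Gel'fand--Yaglom formula \cite{GY}. For the last of these in the setting of the exponential map, see \cite{ludewig}.

We review the result of \cite{M1} in \S\ref{s:review}, derive the closed forms in \S\ref{s:inverse} and prove the bounds in \S\ref{s:comparison}. Two examples are given in \S\ref{s:examples}, and we conclude in \S\ref{s:conclusion}. The appendices contain our conventions and explicit low order coefficients.

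\section{Vielbein expansion due to Mukhopadhyay}
\label{s:review}

Let $L$ be a smooth pseudo-Riemannian manifold of dimension $d\geq2$. Let $M$ be a submanifold of dimension $D<d$ with non-degenerate induced metric $G$. The case $D=0$ is RNC. Choose an orthonormal frame along $M$ whose first $D$ vectors are tangent, and parallel transport it along the normal geodesics $\gamma(t)=\exp_x(ty)$, $0\leq t\leq1$. The point $\gamma(1)$ has FNC $(x^\alpha,y^A)$. All matrices refer to this frame, and $P_0$, $P_1$ project on its first $D$ and last $d-D$ directions. Further conventions are in appendix \ref{a:notations}.

Put $\rho(t)v=R(\dot\gamma,v)\dot\gamma$. The data of the expansion are the $d\times d$ matrices
\begin{equation}
R_1v=P_0\nabla_{P_0v}\,y,\qquad
R_n=\partial_t^{\,n-2}\rho(0)=(\nabla_y^{\,n-2}R)(y,\cdot)y\quad(n\geq2).
\end{equation}
In the first formula $y$ is extended to any normal field, so $R_1=P_0R_1P_0$ represents the second fundamental form. Each $R_n$ is a homogeneous polynomial of degree $n$ in $y$. The matrices $R_n$ and $\rho(t)$ are self-adjoint for the frame metric $\eta$, and they annihilate $y$.

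Let $b$ be the coframe formed by the vielbein of $M$ and by $dy^A+\underline{\omega}^{A}{}_{B}\,y^B$, where $\underline\omega$ is the spin connection pulled back to $M$. A displacement of $(x,y)$ produces a Jacobi field along $\gamma$ with initial value $P_0b$ and initial derivative $(P_1+R_1)b$. The vielbein of $L$ is therefore $Eb$, where
\begin{equation}
E=J(1),\qquad J''=\rho J,\qquad J(0)=P_0,\qquad J'(0)=P_1+R_1 .
\label{jacobi}
\end{equation}
In this notation the theorem of \cite{M1} is the formal identity $E=\mathbb E_3P_0+\mathbb E_1(P_1+R_1)$, with
\begin{equation}
\mathbb E_{3,1}=I+\sum_{p\geq1}\ \sum_{n_1,\dots,n_p\geq2}
\frac{R_{n_1}\cdots R_{n_p}}{\prod_{i=1}^p(n_i-2)!\,N_i(N_i\mp1)},
\qquad N_i=n_i+\dots+n_p .
\label{old}
\end{equation}
The upper sign belongs to $\mathbb E_3$.

We will also consider
\begin{equation}
X=E^\dagger E,\qquad \Theta=\det E,\qquad S=J'(1)E^{-1}.
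\end{equation}
In the coframe $b$, which is known exactly, the metric has components $\eta X$ and the inverse metric has components $X^{-1}\eta$. The volume density is $\sqrt{|g|}=\Theta\sqrt{|G|}$. By the Gauss lemma the gradient of $\frac12\eta(y,y)$ is $\dot\gamma(1)$, so $S$ is the Hessian of half the squared distance from $M$. Note that (\ref{jacobi}) defines $E$, $X$ and $\Theta$ as long as $\gamma$ exists, even outside a tubular neighbourhood.

\section{FNC expansion of the inverse quantities}
\label{s:inverse}

Formal inversion of (\ref{old}) gives each coefficient as an alternating sum, from which neither its sign nor its size is apparent. We instead derive integral equations for the inverse quantities themselves, eqs.~(\ref{int-E})--(\ref{int-X}) below.

\subsection{Integral equations}
\label{ss:int}

Introduce the following measures on $[0,1]$, where $\delta_0$ is the unit mass at $0$:
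\begin{equation}
\mu_1=\delta_0,\qquad d\mu_n=\frac{t^{n-2}\,dt}{(n-2)!}\quad(n\geq2),\qquad
d\nu=R_1\,d\mu_1+\rho(t)\,dt .
\end{equation}
For continuous matrix functions and kernels write
\[
\la f_1,f_2\ra=\int f_1\,d\nu\,f_2,\qquad
(\hat Af)(t)=\int A(t,t')\,d\nu(t')\,f(t').
\]
Let $J_0(t)=P_0+tP_1$, $Y_0(t)=(1-t)I$ and $V(t,t')=(t-t')_+I$. Then (\ref{jacobi}) is equivalent to the Volterra equation $J=J_0+\hat VJ$. The Green function that we need is
\begin{equation}
\cG(t,t')=J_0(t)Y_0(t')-V(t,t')=\cG_0P_0+\cG_1P_1,\qquad
\cG_\eps(t,t')=\int_{\max(t,t')}^1\Big(\frac{tt'}{s^2}\Big)^{\eps}ds .
\label{green}
\end{equation}
Explicitly, $\cG_0=1-\max(t,t')$ and $\cG_1=\min(t,t')\,\cG_0$, so $0\leq\cG_1\leq\cG_0$. Since $(\hat Vf)(1)=\la Y_0,f\ra$, any solution of $f=f_0+\hat Vf$ satisfies
\begin{equation}
f(1)-f_0(1)=\la Y_0,f\ra,\qquad
(1+\hat\cG)f=f_0+J_0\,\big(f(1)-f_0(1)\big).
\label{convert}
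\end{equation}

Suppose that $\Gamma=(1+\hat\cG)^{-1}$ exists on continuous functions, as it does for small $y$, and put $\Phi=\Gamma J_0$. Taking $f=J$ in (\ref{convert}) gives $J=\Phi E$ and $E-I=\la Y_0,\Phi\ra E$. Hence $E$ is invertible, and
\begin{equation}
E^{-1}=I-\la Y_0,\Gamma J_0\ra .
\label{int-E}
\end{equation}

Next, $J'(1)=P_1+\la I,J\ra$, so $S=P_1E^{-1}+\la I,\Phi\ra$. We insert (\ref{int-E}) and use $I-P_1Y_0=J_0$. This gives the first of the equations
\begin{equation}
S=P_1+\la J_0,\Gamma J_0\ra,\qquad \bd\log\Theta=\tr(S-P_1),
\label{int-S}
\end{equation}
where $\bd=y^A\partial_A$. The second follows by differentiating the scaling relation $E(\lambda y)=J(\lambda)(P_0+P_1/\lambda)$ at $\lambda=1$.

Because the frame is parallel along normal geodesics, the spin connection evaluated on a variation field $j$ of such geodesics obeys $\partial_t\,\omega(j)=R(\dot\gamma,j)$. The variation field with $j(1)=v$ is $\Phi(t)v$. Thus at $\gamma(1)$,
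\begin{equation}
\omega(v)=\underline\omega\big(\Phi(0)v\big)+\int_0^1R\big(\dot\gamma,\Phi(t)v\big)\,dt .
\label{int-omega}
\end{equation}

The inverse metric is quadratic in $E^{-1}$, but it too can be written with a single $\Gamma$. Let $Y$ solve $Y=Y_0+\hat VY$. By (\ref{convert}), $Y=\Gamma Y_0+\Phi Y(1)$ and $Y(1)=\la Y_0,Y\ra$. With (\ref{int-E}) these give $E^{-1}Y(1)=\la Y_0,\Gamma Y_0\ra$. The matrix $\tilde J=J(P_0-P_1)-Y$ solves the Jacobi equation with $\tilde J(0)=-P_1$ and $\tilde J'(0)=P_0$. We have just shown that
\[
m(y):=E^{-1}\tilde J(1)=P_0-P_1-\la Y_0,\Gamma Y_0\ra .
\]
Since $\rho$ is self-adjoint, Wronskians are constant. Their initial values are
\[
J^\dagger J'-J'^\dagger J=0,\qquad J^\dagger\tilde J'-J'^\dagger\tilde J=I .
\]
It follows that $(J^{-1}\tilde J)'=(J^\dagger J)^{-1}$. On the other hand, rescaling $y$ gives
\[
P_\eps\,J(\lambda)^{-1}\tilde J(\lambda)\,P_{\eps'}
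=\lambda^{1-\eps-\eps'}P_\eps\,m(\lambda y)\,P_{\eps'} .
\]
Differentiating at $\lambda=1$, we arrive at
\begin{equation}
P_\eps X^{-1}P_{\eps'}=P_\eps P_{\eps'}-(\bd+1-\eps-\eps')\,P_\eps\la Y_0,\Gamma Y_0\ra P_{\eps'} .
\label{int-X}
\end{equation}

\subsection{Closed form expressions for the coefficients}
\label{ss:coeff}

For $p\geq1$, positive integers $\bn=(n_1,\dots,n_p)$ and labels $\eps_0,\dots,\eps_p\in\{0,1\}$, define the word
\begin{equation}
\cR=P_{\eps_0}R_{n_1}P_{\eps_1}R_{n_2}\cdots R_{n_p}P_{\eps_p}.
\end{equation}
Its degree in $y$ is $|\bn|=n_1+\dots+n_p$. For small $y$ we have $\Gamma=\sum_{j\geq0}(-\hat\cG)^j$. By Taylor's theorem, $\nu=\sum_{n\leq N}R_n\mu_n+O(|y|^{N+1})$ in total variation, for every $N$. The Taylor series of $\la J_0,\Gamma J_0\ra$ is therefore the sum of $(-1)^{p-1}C\,\cR$ over all words, where
\begin{equation}
C=\int t_1^{\eps_0}\,\cG_{\eps_1}(t_1,t_2)\cdots\cG_{\eps_{p-1}}(t_{p-1},t_p)\,t_p^{\eps_p}
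\prod_{i=1}^pd\mu_{n_i}(t_i).
\label{chain}
\end{equation}

We now evaluate this integral. For $p=1$ it equals $c(n_1,\eps_0+\eps_1)$, where
\begin{equation}
c(1,e)=\delta_{e,0},\qquad c(n,e)=\frac1{(n-2)!\,(n-1+e)}\quad(n\geq2).
\end{equation}
For $p\geq2$, write each $\cG_{\eps_i}$ as an integral over a variable $s_i$, as in (\ref{green}). Let $C[i,j]$ be the integral belonging to the part of the word from $P_{\eps_i}$ to $P_{\eps_j}$. By scaling, restricting all its $t$ and $s$ variables to $[0,\lambda]$ multiplies it by $\lambda^{h_{ij}}$, where
\begin{equation}
h_{ij}=n_{i+1}+\dots+n_j+\eps_i+\eps_j-1 .
\end{equation}
Divide the domain of $C[0,p]$ according to which $s_i$ is the largest. All the other variables then lie in $[0,s_i]$, and their integral factorizes. Since $h_{0i}+h_{ip}-2\eps_i=h_{0p}-1$,
\[
C[0,p]=\sum_{i=1}^{p-1}C[0,i]\,C[i,p]\int_0^1s^{h_{0p}-1}ds
=\frac1{h_{0p}}\sum_{i=1}^{p-1}C[0,i]\,C[i,p].
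\]
This is the recursion obtained by sorting the triangulations of a polygon with vertices $0,1,\dots,p$ by the apex $i$ of the triangle on the side $(0,p)$. Therefore
\begin{equation}
C=\prod_{i=1}^pc(n_i,\eps_{i-1}+\eps_i)\ \sum_{\rm triangulations}\ \prod_{(i,j)}\frac1{h_{ij}} .
\label{closed}
\end{equation}
The last product runs over the diagonals of the triangulation and the side $(0,p)$. For $p=1$ the sum is $1$.

Let $C_{ab}$ be the number (\ref{closed}) with the end labels $(\eps_0,\eps_p)$ replaced by $(a,b)$. An end factor $Y_0$ contributes $1-t=t^0-t^1$, and $\bd$ multiplies a word by $|\bn|$. Equations (\ref{int-E}), (\ref{int-S}) and (\ref{int-X}) now give the Taylor series
\begin{align}
E^{-1}&=I+\sum(-1)^p\,(C_{0\eps_p}-C_{1\eps_p})\,\cR,
\label{res-E}\\
X^{-1}&=I+\sum(-1)^p\,(|\bn|+1-\eps_0-\eps_p)(C_{00}-C_{01}-C_{10}+C_{11})\,\cR,
\label{res-X}\\
S&=P_1+\sum(-1)^{p-1}\,C\,\cR,
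\label{res-S}\\
\log\Theta&=\sum(-1)^{p-1}\,\frac{C}{|\bn|}\,\tr\cR,
\label{res-Theta}
\end{align}
where the sums run over all $p$, $\bn$ and $\eps_0,\dots,\eps_p$. For the spin connection put $\Omega_1(v)=\underline\omega(P_0v)$ and $\Omega_n(v)=(\nabla_y^{\,n-2}R)(y,v)$ for $n\geq2$. In (\ref{int-omega}), $\Phi v$ is integrated against a measure with Taylor series $\sum_n\Omega_n\mu_n$. Hence
\begin{equation}
\omega(v)=\sum(-1)^{p-1}\,C_{0\eps_p}\,
\Omega_{n_1}\big(P_{\eps_1}R_{n_2}P_{\eps_2}\cdots R_{n_p}P_{\eps_p}v\big),
\label{res-omega}
\end{equation}
with no sum over $\eps_0$.

The differences in (\ref{res-E}) and (\ref{res-X}) are the integral (\ref{chain}) with one or both end factors replaced by $1-t$. Thus every numerical factor after the displayed sign is non-negative. It can vanish only if some $n_i=1$ stands next to a $P_1$, and then the term itself is zero.

\section{All order comparison theorem}
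\label{s:comparison}

We first state the bounds and then prove them. Fix an order $N\geq1$ and a normal vector $y$, and put $r=|y|$. Assume that constants $k_1,\dots,k_{N+1}\geq0$ satisfy
\begin{equation}
\|R_n\|\leq k_nr^n\quad(1\leq n\leq N),\qquad
\|\partial_t^{\,N-1}\rho(t)\|\leq k_{N+1}r^{N+1}\quad(0\leq t\leq1).
\label{hyp}
\end{equation}
So $k_1$ bounds the second fundamental form, and $k_n$ bounds the $(n-2)$-th radial derivative of the curvature. Only the last bound is needed away from $M$. Analyticity is not assumed.

Put $k(s)=\sum_{n=2}^{N+1}k_ns^{n-2}/(n-2)!$ and define scalar functions by
\begin{equation}
\begin{gathered}
u_\pm''=\pm k\,u_\pm,\qquad u_\pm(0)=1,\qquad u_\pm'(0)=\pm k_1,\\
(sw_\pm)''=\pm k\,sw_\pm,\qquad w_\pm(0)=1,\qquad
\theta_\pm=u_\pm^D\,w_\pm^{\,d-D-1}.
\end{gathered}
\label{scalar}
\end{equation}
If $D=0$, put $k_1=0$ and read $w_\pm$ for $u_\pm$. Let $r_*\in(0,\infty]$ be the first positive zero of $u_-$. To each quantity $F$ assign a function $f(r)=\sum f_nr^n$ as follows, where $q>0$ is arbitrary:
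\begin{gather}
\begin{array}{c|ccc}
F&E&X&\Theta\\ \hline
f&u_+&u_+^2&\theta_+
\end{array}\qquad\hbox{for all }r,
\label{tab1}\\[1ex]
\begin{array}{c|ccccc}
F&E^{-1}&X^{-1}&S-P_1&\log\Theta&\Theta^{-q}\\ \hline
f&1/u_-&1/u_-^2&-ru_-'/u_-&-\log\theta_-&\theta_-^{-q}
\end{array}\qquad\hbox{for }r<r_* .
\label{tab2}
\end{gather}
Let $F^{(n)}$ be the Taylor term of degree $n$ in $y$. Our main theorem is the following.

\medskip\noindent
{\it Under the assumption (\ref{hyp}), each quantity in (\ref{tab1}) and (\ref{tab2}) exists in the stated range and satisfies
\begin{equation}
\|F^{(n)}\|\leq f_nr^n\quad(n\leq N),\qquad
\Big\|F-\sum_{n=0}^NF^{(n)}\Big\|\leq f(r)-\sum_{n=0}^Nf_nr^n .
\label{bound}
\end{equation}
For all dimensions, signatures and constants $k_n$, one geometry gives equality throughout (\ref{tab1}) and another gives equality throughout (\ref{tab2}).}

\subsection{Bounds from pointwise positivity}
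\label{ss:pointwise}

Taylor's theorem gives the exact decomposition
\begin{equation}
d\nu=\sum_{n=1}^NR_n\,d\mu_n+R_{N+1}(t)\,d\mu_{N+1}.
\label{split}
\end{equation}
Here $R_{N+1}(t)$ is a weighted average of $\partial_t^{\,N-1}\rho$ over $[0,t]$, or $\rho(t)$ itself if $N=1$. It annihilates $y$ and has norm at most $k_{N+1}r^{N+1}$. We compare (\ref{split}) term by term with the positive scalar measure
\[
\kappa=\sum_{n=1}^{N+1}k_nr^n\mu_n .
\]
If $\nu$ is replaced by $\pm\kappa$, the scalar Volterra equations with $J_0=1$ and $J_0=t$ have the solutions $u_\pm(rt)$ and $t\,w_\pm(rt)$ respectively.

Write $F\prec f$ if $F=\sum_{n\geq0}F_n$, where $\|F_n\|\leq f_nr^n$ for all $n$, the series $\sum f_nr^n$ converges to $f(r)$, and $F_n=F^{(n)}$ for $n\leq N$. This relation implies (\ref{bound}). It is preserved by products, adjoints and exponentials.

To establish it, we insert (\ref{split}) in a series for $F$ in powers of $\nu$, and let $F_n$ be the sum of the terms with $n_1+\dots+n_p=n$. For $n\leq N$ the remainder $R_{N+1}(t)$ does not occur, so $F_n=F^{(n)}$ as in \S\ref{ss:coeff}. We take $D\geq1$ first.

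For the vielbein, $E=\sum_{p\geq0}(\hat V^pJ_0)(1)$. The kernel $(t-t')_+$ is non-negative and $\|J_0\|\leq1$. Each term is thus bounded by the corresponding term of the Volterra series for $u_+(r)$, which converges for all $r$. Hence $E\prec u_+$ and $X\prec u_+^2$.

Now let $r<r_*$, so that $\varphi(t)=u_-(rt)/u_-(r)$ is positive on $[0,1]$. The scalar case of (\ref{convert}) reads
\begin{equation}
\int\cG_0(t,t')\,\varphi(t')\,d\kappa(t')=\varphi(t)-1
\leq\Big(1-\frac1{\max\varphi}\Big)\varphi(t).
\label{contraction}
\end{equation}
Since $\|\cG\|\leq\cG_0$, both $\hat\cG$ and its scalar majorant are contractions in the norm $\sup_t\|\cdot\|/\varphi(t)$. So $\Gamma$ exists, and the series for (\ref{int-E}) and (\ref{int-S}) converge absolutely after inserting (\ref{split}). Replace $\cG$, $J_0$ and $\nu$ in them by $\cG_0$, $1$ and $-\kappa$. All terms of each series then have the same sign, and their absolute values bound the original terms. The scalar cases of (\ref{int-E}) and (\ref{int-S}) give their sums. Therefore
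\[
E^{-1}\prec1/u_-,\qquad S-P_1\prec-ru_-'/u_-,\qquad
X^{-1}=E^{-1}(E^{-1})^\dagger\prec1/u_-^2 .
\]

For $\log\Theta$ we must count tangential and transverse directions separately. An integrand in $\tr(S-P_1)$ has the form $\tr(A_0B_1A_1\cdots A_{p-1}B_p)$. Here the $B_i$ are matrices from (\ref{split}), $A_0=J_0(t_p)J_0(t_1)$, and $A_i=\cG(t_i,t_{i+1})$ for $i\geq1$. In every case
\[
A_i=a_i'I+(a_i-a_i')P_0,\qquad a_i\geq a_i'\geq0 .
\]
Expand the product. A term containing $P_0$ has rank at most $D$. The one remaining term annihilates $y$, so it has rank at most $d-1$. As $|\tr B|\leq({\rm rank}\,B)\|B\|$, we get
\[
|\tr(A_0B_1\cdots A_{p-1}B_p)|\leq
\Big(D\prod_ia_i+(d-D-1)\prod_ia_i'\Big)\prod_i\|B_i\| .
\]
The first product generates the series for $-ru_-'/u_-$. The second generates the scalar series with $\cG_1$ and $J_0=t$. It converges because $a_i'\leq a_i$. By (\ref{int-E}) and (\ref{int-S}), $w_-(r)\neq0$ and the sum is $-rw_-'/w_-$. Thus $\tr(S-P_1)\prec-r\theta_-'/\theta_-$.

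The assumption (\ref{hyp}) passes from $y$ to $\lambda y$ for $0<\lambda\leq1$. Hence $\Theta$ stays positive along the ray, and we may integrate the second equation of (\ref{int-S}) with $d\lambda/\lambda$. This gives $\log\Theta\prec-\log\theta_-$, and then $\Theta^{-q}\prec\theta_-^{-q}$.

When $D=0$ the same proof applies with $t$ and $\cG_1$ in place of $1$ and $\cG_0$. One takes $\varphi(t)=t\,w_-(rt)/w_-(r)$. The integral in (\ref{contraction}) becomes $\varphi-t$, which is at most $(1-\delta)\varphi$ for some $\delta>0$. Since $\cG_1(t,t')\leq t$, the operator $\hat\cG$ maps continuous functions to functions of finite weighted norm, so its Neumann series again converges.

\subsection{Bounds for the volume density}
\label{ss:volume}

It remains to prove $\Theta\prec\theta_+$. This does not follow by exponentiating (\ref{res-Theta}), because the bound depends on cancellations between different traces. We first write $\Theta$ as a Fredholm determinant.

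Multiply kernels by integrating against $d\nu$ in the middle, and put $\Tr A=\int\tr\big(A(t,t)\,d\nu(t)\big)$. This trace is cyclic. Hence $\Tr\log$ is additive on products of formal series in a parameter $z$ with constant term $1$, as one sees by differentiating in $z$. Let $J_z$ and $E_z$ belong to the measure $z\nu$. By (\ref{green}),
\[
1+z\cG=(1-zV)(1+K_z),\qquad K_z(t,t')=zJ_z(t)Y_0(t').
\]
We have $\Tr V^p=0$, since $t_1>\dots>t_p>t_1$ is impossible. By (\ref{convert}) we also have $\Tr K_z^p=\tr(E_z-I)^p$. Thus $\log\det E_z=\Tr\log(1+z\cG)$. Exponentiate, using the decomposition of permutations into cycles. The Volterra series shows that $\det E_z$ is entire in $z$, so we may set $z=1$:
\begin{equation}
\Theta=1+\sum_{p\geq1}\frac1{p!}\int\tr\big[\cM\;d\nu(t_1)\otimes\dots\otimes d\nu(t_p)\big],
\qquad
\cM^{a_1\cdots a_p}_{b_1\cdots b_p}=\det_{1\leq i,j\leq p}\big[\cG(t_i,t_j)^{a_i}{}_{b_j}\big].
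\label{fredholm}
\end{equation}

The $d^p\times d^p$ matrix $\cM$ is positive semi-definite. To see this, let $e_a$ be the standard basis of $\mathbb R^d$, and let $\eps(a)$ be $0$ for a tangential index and $1$ for a transverse one. In $L^2([0,1],\mathbb R^d)$ define $\psi_{t,a}(s)=(t/s)^{\eps(a)}e_a$ for $s>t$, and $\psi_{t,a}(s)=0$ otherwise. By (\ref{green}), $\cG(t,t')^a{}_b$ is the inner product of $\psi_{t,a}$ and $\psi_{t',b}$. So $\cM$ is the Gram matrix of the vectors $\psi_{t_1,a_1}\wedge\dots\wedge\psi_{t_p,a_p}$.

Let $\Pi$ be the Euclidean orthogonal projector on the complement of $y$. It commutes with $P_0$ and $P_1$. Since $\cM$ is a sum of tensor products of the $\cG$'s composed with permutations, $\Pi^{\otimes p}$ commutes with $\cM$. Thus $\Pi^{\otimes p}\cM$ is also positive semi-definite. Every matrix $B_i$ in (\ref{split}) satisfies $B_i=B_i\Pi$, so
\[
\big|\tr[\cM\,B_1\otimes\dots\otimes B_p]\big|\leq\tr[\cM\,\Pi^{\otimes p}]\prod_i\|B_i\| .
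\]
Each term of (\ref{fredholm}) is therefore bounded by the corresponding term for the measure $\Pi\kappa$. For that measure the Volterra equation decouples into $D$ copies of $u_+$, $d-D-1$ copies of $w_+$, and one trivial direction. Its determinant is $\theta_+$. This proves $\Theta\prec\theta_+$ and completes the proof of (\ref{bound}).

The same positivity compares two arbitrary geometries. Consider two Riemannian submanifolds with the same $D$ and $d$, each with a chosen normal vector and frame. Mark the second by a tilde, and order symmetric matrices as quadratic forms.

\medskip\noindent
{\it If $-\tilde R_n\leq R_n\leq\tilde R_n$ for $1\leq n\leq N$, then the first inequality below holds. If also $-\partial_t^{\,N-1}\tilde\rho\leq\partial_t^{\,N-1}\rho\leq\partial_t^{\,N-1}\tilde\rho$ on $[0,1]$, then so does the second:}
\begin{equation}
|\Theta^{(n)}|\leq\tilde\Theta^{(n)}\quad(n\leq N),\qquad
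\Big|\Theta-\sum_{n=0}^N\Theta^{(n)}\Big|\leq\tilde\Theta-\sum_{n=0}^N\tilde\Theta^{(n)} .
\label{mono}
\end{equation}

Indeed, corresponding matrices in (\ref{split}) can be written as $B=B^+-B^-$ and $\tilde B=B^++B^-$, with $B^\pm\geq0$. Expand (\ref{fredholm}) multilinearly in the $B^\pm$. Each resulting trace is non-negative, being the trace of a product of two positive semi-definite matrices. These traces occur in $\tilde\Theta$ with plus signs and in $\Theta$ with mixed signs, which proves (\ref{mono}).

In particular, $R_1,\dots,R_n\geq0$ implies $\Theta^{(n)}\geq0$. This holds although $\Theta^{(n)}$ has coefficients of both signs, and although a trace such as $\tr(R_2R_3R_4)$ can then be negative.

\subsection{Optimality and radius of convergence}
\label{ss:sharp}

We now construct the extremal geometries. Single out one transverse coordinate $y^1$ and put $\sigma=\eta(y,y)$. Let $U(y)$ and $W(y)$ be the values at $t=1$ of the solutions of
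\[
\chi''(t)=\pm\eta_{11}\,\sigma\,k(ty^1)\,\chi(t)
\]
with initial data $(\chi,\chi')=(1,\pm k_1y^1)$ and $(0,1)$ respectively. They are analytic in $(y^1,\sigma)$, and $W=1$ when $\sigma=0$. Hence
\begin{equation}
g=U^2\,\eta(dx,dx)+\eta(dy,dy)
+\frac{W^2-1}{\sigma}\Big(\sigma\,\eta(dy,dy)-\eta(y,dy)^2\Big)
\label{model}
\end{equation}
is an analytic metric wherever $UW\neq0$. Take $M=\{y=0\}$.

In polar coordinates $y=s\vartheta$, with $\eta(\vartheta,\vartheta)$ equal to $1$ or $-1$, the metric is
\[
\eta(\vartheta,\vartheta)\,ds^2+U^2\eta(dx,dx)+s^2W^2\eta(d\vartheta,d\vartheta).
\]
The rays are normal geodesics. Along them $\partial_x$ and $\partial_\vartheta$ are Jacobi fields, while $\partial_x/U$ and $\partial_\vartheta/(sW)$ are parallel. Therefore
\[
R_1=\pm k_1y^1P_0,\qquad
\rho(t)v=\pm\eta_{11}\,k(ty^1)\big(\sigma v-\eta(y,v)\,y\big).
\]
By continuity this also holds for null $y$. The last bracket is the contraction of $y\wedge v$ with the covector $\eta y$, so its Euclidean length is at most $|y|^2|v|$. Thus (\ref{hyp}) holds in all normal directions at once. On the positive $y^1$-axis,
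\[
E=u_\pm(r)P_0+w_\pm(r)(\Pi-P_0)+(I-\Pi).
\]
The upper sign gives equality in (\ref{bound}) for all of (\ref{tab1}), and the lower sign for all of (\ref{tab2}). This completes the proof of the theorem.

Finally, let the metric be analytic, with $\|R_n\|\leq k_nr^n$ for all $n$. Suppose that the full series $k(s)=\sum_{n\geq2}k_ns^{n-2}/(n-2)!$ has radius of convergence $\ell\in(0,\infty]$, and use it in (\ref{scalar}). Let $r_*$ be the first zero of $u_-$ in $(0,\ell)$, or $\ell$ if there is none.

\medskip\noindent
{\it The series $\sum_nF^{(n)}$ converges absolutely to $F$ for $r<\ell$ in the case (\ref{tab1}), and for $r<r_*$ in the case (\ref{tab2}). Neither radius can be increased.}
\medskip

For $r<\ell$ the analytic function $\rho$ equals its Taylor series on $[0,1]$. So $\nu=\sum_nR_n\mu_n$ exactly, and the proofs above apply with $N=\infty$. For optimality, note that in (\ref{model}) each series reproduces its majorant $f$. The terms with $p=1$ show that $f_n$ is at least a fixed positive multiple of $k_n/(n+1)!$, so the radius of $f$ is at most $\ell$. The functions in (\ref{tab2}) are also unbounded at a zero of $u_-$, so their radius is at most $r_*$.

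\section{Two examples}
\label{s:examples}

Consider first a freely falling observer with a parallel frame, and use proper time along the worldline. Then $k_1=0$, and $\eta X$ is the coordinate metric. The usual quadratic Fermi metric is the case $N=2$. Its error has norm at most
\[
u_+(r)^2-1-k_2r^2=\tfrac13k_3r^3+\tfrac13k_2^2r^4+\cdots,\qquad
u_+''=(k_2+k_3s)\,u_+ .
\]
Here $k_2$ bounds the curvature on the worldline, $k_3$ bounds its first derivative along the ray, and $u_+$ is a combination of Airy functions when $k_3>0$. The bound accounts for all omitted orders, and no smaller one follows from $k_2$ and $k_3$.

Our second example is the multi-particle problem that motivated \cite{M1}. Let $M$ be Riemannian and let $L=M^K$ carry the average of the $K$ copies of its metric. The submanifold is the diagonal, which is totally geodesic. A normal vector is $y=(\xi_1,\dots,\xi_K)$ with $\sum_i\xi_i=0$, and $P_0$ averages over the particles. As in \cite{M2}, $R_n$ is block diagonal with blocks $\varrho_n(\xi_i)=(\nabla_{\xi_i}^{\,n-2}R)(\xi_i,\cdot)\xi_i$, computed in $M$.

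Write $\overline B$ for the average of the blocks of a block diagonal matrix $B$. Then $P_0BP_0=\overline B$ on $T_xM$. So (\ref{res-X}) and (\ref{res-Theta}) give the kinetic Hamiltonian to all orders in terms of the geometry of $M$. For instance, the centre of mass block of the inverse metric is
\[
P_0X^{-1}P_0=I-\overline{\varrho_2}-\tfrac13\overline{\varrho_3}-\tfrac1{12}\overline{\varrho_4}
+\tfrac19\overline{\varrho_2^2}+\tfrac59(\overline{\varrho_2})^2+\cdots .
\]

The proof of (\ref{bound}) works for any norm on $y$, so we may take $r=\max_i|\xi_i|$. The constants $k_n$ are then curvature bounds for $M$ alone. Hence the error bounds for the vielbein, the metric and their inverses are {\it independent of the number of particles}. If $M$ is locally symmetric with sectional curvatures in $[-k_2,k_2]$, then $u_-=\cos(\sqrt{k_2}\,s)$, and all the series in (\ref{tab2}) converge for
\[
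\max_i|\xi_i|<\frac{\pi}{2\sqrt{k_2}} .
\]
Two particles on a round sphere attain this limit when they become antipodal.

\section{Conclusion}
\label{s:conclusion}

The formal vielbein series of \cite{M1} has been extended to the closed forms (\ref{res-E})--(\ref{res-omega}), which supply the ingredients of the Laplace and Dirac operators to all orders. The truncation error for the quantities in (\ref{tab1}) and (\ref{tab2}) is bounded by (\ref{bound}), and the metrics (\ref{model}) show that this bound cannot be improved. Integrating the results for $\Theta$ over normal balls gives all coefficients of the volume of a Riemannian tube, with an explicit error.

The expansions of $E^{-1}$, $S$, $\log\Theta$ and $\omega$, and the bounds that do not involve $X$, used only the Jacobi equation, the parallel frame and $R(y,y)=0$. They therefore hold for any torsion-free connection and any submanifold with a chosen transverse bundle. This includes null submanifolds, although $S$ then loses its meaning as a Hessian.

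Our estimates are local along each normal geodesic and do not address whether distant geodesics meet. We have not found optimal bounds for the spin connection or for derivatives along $M$.

\appendix

\section{Notations and conventions}
\label{a:notations}

Greek indices are tangential and capital Latin indices are transverse. The curvature is $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$. With this sign $R_2\leq0$ on a sphere, and the $R_n$ with $n\geq2$ agree with those of \cite{M1}. The spin connection of the frame $e_a$ is defined by $\nabla_ve_b=e_a\,\omega(v)^a{}_b$.

The frame metric $\eta$ is diagonal with entries $\pm1$, and $B^\dagger=\eta B^T\eta$. We write $|v|$ for the Euclidean length of the frame components of $v$, and $\|B\|$ for the associated operator norm. Thus $\|B^\dagger\|=\|B\|$. In indefinite signature these norms depend on the frame chosen at $x$, and the results hold for every choice. Finally, $t_+=\max(t,0)$, and $t^0=1$ also at $t=0$.

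\section{Coefficients at low orders}
\label{a:coeff}

The inverse metric is given by $P_\eps(X^{-1})^{(n)}P_{\eps'}=(n+1-\eps-\eps')\,P_\eps T_nP_{\eps'}$, where
\begin{align*}
T_1&=-R_1,\\
T_2&=-\tfrac13R_2+R_1^2,\\
T_3&=-\tfrac1{12}R_3+\tfrac13(R_1R_2+R_2R_1)-R_1^3,\\
T_4&=-\tfrac1{60}R_4+\tfrac1{12}(R_1R_3+R_3R_1)+\tfrac2{15}R_2P_0R_2+\tfrac1{45}R_2P_1R_2\\
&\quad-\tfrac13(R_1^2R_2+R_1R_2R_1+R_2R_1^2)+R_1^4 .
\end{align*}
For the volume density,
\begin{align*}
(\log\Theta)^{(1)}&=\tr R_1,\\
(\log\Theta)^{(2)}&=\tr\big[(\tfrac12P_0+\tfrac16P_1)R_2-\tfrac12R_1^2\big],\\
(\log\Theta)^{(3)}&=\tr\big[(\tfrac16P_0+\tfrac1{12}P_1)R_3-\tfrac13R_1R_2+\tfrac13R_1^3\big],\\
(\log\Theta)^{(4)}&=\tr\big[(\tfrac1{24}P_0+\tfrac1{40}P_1)R_4-\tfrac1{12}R_1R_3+\tfrac13R_1^2R_2-\tfrac14R_1^4\\
&\qquad-\tfrac1{12}(P_0R_2)^2-\tfrac1{30}P_0R_2P_1R_2-\tfrac1{180}(P_1R_2)^2\big].
\end{align*}
In RNC all labels equal $1$, and (\ref{closed}) gives
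\begin{align*}
X^{-1}&=I-\tfrac13R_2-\tfrac16R_3-\tfrac1{20}R_4+\tfrac1{15}R_2^2
-\tfrac1{90}R_5+\tfrac1{30}(R_2R_3+R_3R_2)+\cdots,\\
(\log\Theta)^{(6)}&=\tr\big[\tfrac1{1008}R_6-\tfrac1{630}R_2R_4-\tfrac1{672}R_3^2+\tfrac1{2835}R_2^3\big].
\end{align*}
The first line agrees with \cite{hatzinikitas}. The second agrees with the expansion in \cite{HOW} of $\Theta^{-1/2}$, the square root of the Van Vleck determinant.

\end{document}
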